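# A Short Proof of the Formation Theorem for Min-weight Codewords of Polar/PAC Codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rowshan, Dau, and Viterbo showed that a minimum-weight row of a polar code, added to any set of its core rows, can be completed to a minimum-weight codeword by an explicit set of balancing rows. We give a short, self-contained proof of this theorem, including the explicit construction. It rests on one observation: including one more core row, together with the balancing rows it creates, only permutes the coordinates of the codeword. The theorem follows by induction, with no counting of the ones in the resulting sum and no use of polynomials or of the automorphism group. The same induction also covers the frozen rows that occur in PAC codes.

**Index Terms.** Polar codes, PAC codes, Reed–Muller codes, minimum-weight codewords, error coefficient, partial order.

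## I. Introduction

Polar codes [1] achieve the capacity of binary-input symmetric memoryless channels. At finite length and high SNR, their maximum-likelihood performance is governed by the minimum distance and by the number of codewords attaining it. Precoding, as in polarization-adjusted convolutional (PAC) codes [2], can reduce this number. To see which codewords it removes, one needs to know which rows of the polar transform form them.

In [3], Bardet *et al.* described the minimum-weight codewords as orbits of monomials under the lower triangular affine group, and counted them. In [4, Theorem 1], Rowshan, Dau, and Viterbo gave an explicit description by rows: a coset leader, an arbitrary set of *core* rows, and a set of *balancing* rows produced by their $\mathcal M$-Construction. Their proof takes six lemmas and determines each coordinate of the sum by a parity count. They also sketched a shorter derivation from [3], by expanding a product of affine forms. An iterative version of the construction was given in [5] and used for enumeration in [6]. The recent tutorial [7] presents both the orbit and the row descriptions.

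In this work, we show that each step of the construction is a permutation of the columns. Our contributions are the following.

- We prove [4, Theorem 1] in full from a single identity for a single row (Lemma 2). One induction gives the weight of the sum and shows that the balancing rows are information rows.
- We show that the same induction proves the extension to frozen rows conjectured in [4, Sec. VI]. A separate short argument gives the converse and recovers the count of [3].

The permutations used for Theorem 1 are special cases of those in [3], and the step is the update rule of [5], [6]. What we add is the identification of the two, which makes the rest of the earlier arguments unnecessary.

**Paper Outline:** Section II fixes notation. Section III states and proves the theorem and compares the proof with earlier ones. Section IV treats frozen rows, and Section V concludes. The Appendix proves the converse, which is not needed for Theorem 1.

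## II. Preliminaries

### A. The Polar Transform

Let $N=2^n$, let $[\ell,u]=\{\ell,\dots,u\}$, and let $\mathrm w(\cdot)$ be the Hamming weight. For $h\in[0,N-1]$, the set $\mathcal S_h\subseteq[0,n-1]$ consists of the positions of the ones in the binary expansion of $h$. Thus $h<h'$ exactly when the largest position at which $\mathcal S_h$ and $\mathcal S_{h'}$ differ lies in $\mathcal S_{h'}$.

Let $\mathbf g_0,\dots,\mathbf g_{N-1}$ be the rows of $\mathbf G_N=\mathbf G_2^{\otimes n}$, where $\mathbf G_2=\left[\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right]$. We label column $x$ by the set $X=\mathcal S_x$ and write $\mathbf c(X)$ for the corresponding entry of a vector $\mathbf c$.

An entry of $\mathbf G_N$ is a product of entries of $\mathbf G_2$, one for each bit position. The only zero of $\mathbf G_2$ is in row $0$, column $1$. Hence

$$
\mathbf g_h(X)=1\iff X\subseteq\mathcal S_h. \tag{1}
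$$

In particular, $\mathrm w(\mathbf g_h)=2^{|\mathcal S_h|}$. Also, $\mathbf G_N$ is triangular with unit diagonal, so its rows are linearly independent.

For $\mathcal I\subseteq[0,N-1]$, let $\mathcal C(\mathcal I)$ be the binary code spanned by the rows $\mathbf g_h$, $h\in\mathcal I$, and let $w_{\min}$ be its minimum distance.

### B. The Partial Order Property

**Definition 1** ([3], [4], [8])**.** The order $\preceq$ is the transitive closure of the following two rules. We have $h\preceq h'$ if

- $\mathcal S_h\subseteq\mathcal S_{h'}$, or
- $\mathcal S_{h'}=(\mathcal S_h\setminus\{a\})\cup\{b\}$ for some $a\in\mathcal S_h$ and $b\notin\mathcal S_h$ with $a<b$.

A set $\mathcal I$ has the *Partial Order Property* if $h\in\mathcal I$ and $h\preceq h'$ imply $h'\in\mathcal I$.

The information sets of polar and Reed–Muller codes have this property [3].

## III. The Formation of Minimum-Weight Codewords

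### A. Core Rows and Balancing Rows

Fix a row index $i$, the coset leader.

**Definition 2** ([4])**.** The *core rows* of $i$ are those indexed by

$$
\mathcal K_i=\{j\in[i+1,N-1]:\ \mathrm w(\mathbf g_j)\ge \mathrm w(\mathbf g_i\oplus\mathbf g_j)=\mathrm w(\mathbf g_i)\}.
$$

The first lemma restates this definition in terms of bits, as in [4].

**Lemma 1.** *Let $j>i$. Then $\mathrm w(\mathbf g_i\oplus\mathbf g_j)=\mathrm w(\mathbf g_i)$ if and only if $|\mathcal S_j\setminus\mathcal S_i|=1$. In that case, write*

$$
\mathcal S_j\setminus\mathcal S_i=\{b_j\},\qquad \mathcal S_i\setminus\mathcal S_j=\mathcal A_j .
$$

*Every element of $\mathcal A_j$ is smaller than $b_j$, and $j\in\mathcal K_i$ if and only if $|\mathcal A_j|\le1$.*

*Proof.* Adding $\mathbf g_j$ preserves the weight exactly when half of its ones are also ones of $\mathbf g_i$. By (1), the shared fraction is $2^{-|\mathcal S_j\setminus\mathcal S_i|}$. Since $j>i$, the largest element of $\mathcal A_j\cup\{b_j\}$ is $b_j$. Finally, $\mathrm w(\mathbf g_j)=2^{1-|\mathcal A_j|}\,\mathrm w(\mathbf g_i)$. ∎

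**Theorem 1** ([4, Theorem 1])**.** *Let $\mathcal I$ have the Partial Order Property, and let $i\in\mathcal I$ satisfy $\mathrm w(\mathbf g_i)=w_{\min}$. For every $\mathcal J\subseteq\mathcal K_i$, the set $\mathcal M(\mathcal J)$ given by the $\mathcal M$-Construction below is contained in $\mathcal I\setminus(\mathcal K_i\cup[0,i])$, and the word*

$$
\mathbf c_{\mathcal J}=\mathbf g_i\oplus\bigoplus_{j\in\mathcal J}\mathbf g_j\oplus\bigoplus_{m\in\mathcal M(\mathcal J)}\mathbf g_m
$$

*has weight $w_{\min}$.*

**$\mathcal M$-Construction.** Call $\mathcal J'\subseteq\mathcal J$ *admissible* if the positions $b_j$, $j\in\mathcal J'$, are distinct. For such a subset, define the index $m_{\mathcal J'}$ by

$$
\mathcal S_{m_{\mathcal J'}}=\Big(\mathcal S_i\setminus\bigcup_{j\in\mathcal J'}\mathcal A_j\Big)\cup\{b_j:j\in\mathcal J'\}. \tag{2}
$$

Then $\mathcal M(\mathcal J)$ consists of the indices that equal $m_{\mathcal J'}$ for an odd number of admissible $\mathcal J'$ with $|\mathcal J'|\ge2$.

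This is exactly the construction of [4], where the first set on the right of (2) is written as $\mathcal S_i\cap\bigcap_{j\in\mathcal J'}\mathcal S_j$. Since $m_\varnothing=i$, $m_{\{j\}}=j$, and equal rows cancel in pairs, we have

$$
\mathbf c_{\mathcal J}=\bigoplus_{\mathcal J'\subseteq\mathcal J\ \text{admissible}}\mathbf g_{m_{\mathcal J'}}. \tag{3}
$$

### B. The Proof by Column Flips

Let $\mathcal A\subseteq[0,n-1]$ and $b\in[0,n-1]\setminus\mathcal A$. The *flip* $\pi$ of the pair $(\mathcal A,b)$ toggles the element $b$ in every column label disjoint from $\mathcal A$, and fixes the other labels. It is its own inverse, so it permutes the columns. We write $\mathbf c\circ\pi$ for the permuted vector $X\mapsto\mathbf c(\pi(X))$.

**Lemma 2.** *For every row $\mathbf g_h$,*

$$
\mathbf g_h\circ\pi=
\begin{cases}
\mathbf g_h, & b\in\mathcal S_h,\\
\mathbf g_h\oplus\mathbf g_{h'}, & b\notin\mathcal S_h,
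\end{cases}
\qquad\text{where }\ \mathcal S_{h'}=(\mathcal S_h\setminus\mathcal A)\cup\{b\}.
$$

*Proof.* We use (1). If $b\in\mathcal S_h$, toggling $b$ does not affect whether $X\subseteq\mathcal S_h$. If $b\notin\mathcal S_h$, the entry at $X$ changes exactly when $X\cap\mathcal A=\varnothing$ and $X\setminus\{b\}\subseteq\mathcal S_h$, that is, when $X\subseteq\mathcal S_{h'}$. ∎

*Proof of Theorem 1.* We include the core rows one at a time. Let $j\in\mathcal K_i\setminus\mathcal J$, and let $\pi_j$ be the flip of $(\mathcal A_j,b_j)$. Take an admissible $\mathcal J'\subseteq\mathcal J$ and put $h=m_{\mathcal J'}$. By (2), the set $\mathcal J'\cup\{j\}$ is admissible exactly when $b_j\notin\mathcal S_h$. In that case $m_{\mathcal J'\cup\{j\}}$ is the index $h'$ of Lemma 2, given by $\mathcal S_{h'}=(\mathcal S_h\setminus\mathcal A_j)\cup\{b_j\}$.

*Weight.* Apply $\pi_j$ to each term of (3). By Lemma 2, every term is kept, and the new terms are those of the admissible subsets of $\mathcal J\cup\{j\}$ that contain $j$. Therefore

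$$
\mathbf c_{\mathcal J}\circ\pi_j=\mathbf c_{\mathcal J\cup\{j\}}. \tag{4}
$$

By induction from $\mathbf c_\varnothing=\mathbf g_i$, every $\mathbf c_{\mathcal J}$ is a rearrangement of $\mathbf g_i$, and so has weight $w_{\min}$.

*Membership.* The step from $h$ to $h'$ inserts $b_j$ and deletes at most one element, which is smaller than $b_j$. Hence $h\preceq h'$ and $h<h'$. By induction from $m_\varnothing=i$, every $m_{\mathcal J'}$ with $\mathcal J'\ne\varnothing$ lies in $\mathcal I\setminus[0,i]$. Finally, $|\mathcal S_{m_{\mathcal J'}}\setminus\mathcal S_i|=|\mathcal J'|$, so Lemma 1 gives $m_{\mathcal J'}\notin\mathcal K_i$ when $|\mathcal J'|\ge2$. ∎

**Example 1.** Take $n=4$, $i=3$, and $\mathcal J=\{5,6,9,10\}$, a case also worked in [4]. The table follows the induction, with columns written as integers.

| Core row $j$ | $\mathcal A_j$ | $b_j$ | Rows in the sum | Support of the sum |
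|---|---|---|---|---|
| none | | | 3 | 0, 1, 2, 3 |
| 5 | $\{1\}$ | 2 | 3, 5 | 4, 5, 2, 3 |
| 6 | $\{0\}$ | 2 | 3, 5, 6 | 0, 5, 6, 3 |
| 9 | $\{1\}$ | 3 | 3, 5, 6, 9, 12, 13 | 8, 13, 6, 3 |
| 10 | $\{0\}$ | 3 | 3, 5, 6, 9, 10, 13, 14 | 0, 13, 14, 3 |

Each flip moves the four ones to new positions. In the last step, row 12 is created a second time and cancels, leaving $\mathcal M(\mathcal J)=\{13,14\}$.

### C. The Connection to Earlier Proofs

The proof in [4] has two independent parts. Four lemmas locate the ones of $\mathbf c_{\mathcal J}$ through parity counts of admissible subsets. Two more lemmas compare $i$ with $m_{\mathcal J'}$ in the partial order, by matching deleted bits to inserted bits. Equation (4) replaces the first part. The second reduces to one application of Definition 1 per step.

The shortest earlier argument we know is the sketch in [4, Sec. III-B], based on [3]. Put $x_t=1$ when $t\notin X$ and $x_t=0$ otherwise. Then $\mathbf g_h$ is the monomial $\prod_{t\notin\mathcal S_h}x_t$, and the sketch amounts to expanding

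$$
\prod_{b\notin\mathcal S_i}\Big(x_b+\sum_{j\in\mathcal J:\ b_j=b}\ \prod_{a\in\mathcal A_j}x_a\Big).
$$

A complete proof along these lines has four ingredients:

1. the translation of rows into monomials;
2. the weight of a product of independent affine forms;
3. the matching of the reduced expansion with (2);
4. the invariance of the code under the lower triangular affine group, or an order argument in its place.

In the proof above, Lemma 2 and one induction take the place of all four. In this polynomial notation, $\pi_j$ is $x_b\mapsto x_b+1$ or $x_b\mapsto x_b+x_a$ with $a<b$, so it is an elementary element of the group of [3]. We use only that it is a bijection.

Read on row indices, (4) is the update rule of [5, Algorithm 2], as restated in [6, Sec. III-B]. In [6], the rule serves to compute the balancing rows, and the weight of the result is taken from [4]. Lemma 2 shows directly that the rule preserves weight.

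## IV. Frozen Rows and Precoding

After precoding, a codeword may involve frozen rows $j>i$ that are lighter than $\mathbf g_i$. We therefore enlarge the set of core rows to

$$
\mathcal K_i^+=\{j\in[i+1,N-1]:\ |\mathcal S_j\setminus\mathcal S_i|=1\}.
$$

By Lemma 1, $\mathcal A_j$ and $b_j$ are defined for every $j\in\mathcal K_i^+$. The definitions of $\mathcal M(\mathcal J)$ and $\mathbf c_{\mathcal J}$ thus apply unchanged to $\mathcal J\subseteq\mathcal K_i^+$.

**Theorem 2.** *Let $i\in[0,N-1]$ be arbitrary.*

*a) For every $\mathcal J\subseteq\mathcal K_i^+$, we have $\mathcal M(\mathcal J)\subseteq[i+1,N-1]\setminus\mathcal K_i^+$ and $\mathrm w(\mathbf c_{\mathcal J})=\mathrm w(\mathbf g_i)$.*

*b) Let $\mathcal H\subseteq[i+1,N-1]$ and $\mathcal J=\mathcal H\cap\mathcal K_i^+$. Then*

$$
\mathrm w\Big(\mathbf g_i\oplus\bigoplus_{h\in\mathcal H}\mathbf g_h\Big)\ge\mathrm w(\mathbf g_i),
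$$

*with equality if and only if $\mathcal H=\mathcal J\cup\mathcal M(\mathcal J)$.*

*Proof.* For a), repeat the proof of Theorem 1. The bound $|\mathcal A_j|\le1$ was used there only to obtain $h\preceq h'$, which is no longer needed. The inequality $h<h'$ still holds, because every deleted element is smaller than $b_j$. Part b) is proved in the Appendix. ∎

Part a) is the equality conjectured in [4, Sec. VI] for frozen rows $f$ with $|\mathcal S_f\setminus\mathcal S_i|=1$. We claim no priority for the statement of Theorem 2. It is used in [6] with reference to [4], and its inequality appears in [4], [9]. Further work on arbitrary information sets is reported in [10, Sec. I-A].

**Example 2.** For $n=4$, $i=3$, and $\mathcal J=\{4,9\}$, we get $\mathcal M(\mathcal J)=\{12\}$. The flips move the support from $\{0,1,2,3\}$ to $\{4,1,2,3\}$ and then to $\{12,9,2,3\}$. The bitwise sum of these four indices is nonzero, so they do not form an affine plane. Hence no affine permutation takes $\mathbf g_3$ to this word, although the flips do.

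**Corollary 1** ([3])**.** *If $\mathcal I$ has the Partial Order Property, the number of codewords of weight $w_{\min}$ in $\mathcal C(\mathcal I)$ is*

$$
\sum_{i\in\mathcal I:\ \mathrm w(\mathbf g_i)=w_{\min}}2^{|\mathcal K_i|}.
$$

*Proof.* Let $i$ be the first row in the expansion of a codeword of weight $w_{\min}$. By Theorem 2 b), $\mathrm w(\mathbf g_i)=w_{\min}$ and the codeword is $\mathbf c_{\mathcal J}$ for some $\mathcal J\subseteq\mathcal K_i^+\cap\mathcal I$. No row indexed by $\mathcal I$ is lighter than $\mathbf g_i$, so $\mathcal J\subseteq\mathcal K_i$.

Conversely, let $i\in\mathcal I$ have $\mathrm w(\mathbf g_i)=w_{\min}$. We have $\mathcal K_i\subseteq\mathcal I$ by Lemma 1 and Definition 1. Thus every $\mathcal J\subseteq\mathcal K_i$ gives a codeword of weight $w_{\min}$ by Theorem 1. Different pairs $(i,\mathcal J)$ give different codewords, since the rows are independent. ∎

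## V. Conclusion

Each core row determines a flip of the columns of the polar transform, and the balancing rows are the extra terms that appear when these flips are applied to the coset leader. The resulting word is a rearrangement of the leader and has the same weight. Under the Partial Order Property, each new term is one elementary step above an earlier one, so it is an information row. These two facts prove the formation theorem of [4], and the first extends unchanged to frozen rows.

## Appendix: Proof of Theorem 2 b)

We use the splitting of column labels from the appendix of [4]. Let $\mathbf c=\mathbf g_i\oplus\bigoplus_{h\in\mathcal H}\mathbf g_h$. For $S\subseteq\mathcal S_i$, the *block* of $S$ consists of the columns $X$ with $X\cap\mathcal S_i=S$. The $2^{|\mathcal S_i|}=\mathrm w(\mathbf g_i)$ blocks partition the columns.

For $h\in\mathcal H$, put $d_h=|\mathcal S_h\setminus\mathcal S_i|$. Since $h>i$, we have $d_h\ge1$. By (1), the row $\mathbf g_h$ has $2^{d_h}$ ones in the block of $S$ if $S\subseteq\mathcal S_h$, and none otherwise. The row $\mathbf g_i$ has a single one there, at the column $S$. So $\mathbf c$ has odd weight in every block, which proves the inequality.

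Suppose equality holds. Then $\mathbf c$ has exactly one nonzero entry in the block of $S$, at a column that we call $X_S$. Fix a position $b\notin\mathcal S_i$, and consider the columns of this block that contain $b$. On these columns $\mathbf g_i$ has no ones, while $\mathbf g_h$ has $2^{d_h-1}$ ones if $S\cup\{b\}\subseteq\mathcal S_h$, and none otherwise. This number is odd exactly when $h\in\mathcal J$, $b_h=b$, and $S\subseteq\mathcal S_h$. Therefore

$$
b\in X_S\iff\big|\{j\in\mathcal J:\ b_j=b,\ S\subseteq\mathcal S_j\}\big|\ \text{is odd}.
$$

Thus $\mathcal J$ determines every $X_S$, and hence determines $\mathbf c$. By independence of the rows, at most one set $\mathcal H\subseteq[i+1,N-1]$ with $\mathcal H\cap\mathcal K_i^+=\mathcal J$ attains equality. By part a), $\mathcal J\cup\mathcal M(\mathcal J)$ is such a set. ∎
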